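\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\fM}{\mathfrak M}
\renewcommand{\d}{\mathrm d}
\renewcommand{\P}{\mathbb P}
\newcommand{\step}[1]{\smallskip\noindent\underline{\sc Step #1.}}

\begin{document}

\title[Uniqueness by noise in the supremum norm]
{Uniqueness by noise for stochastic PDEs in the supremum norm
and with fractional forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the heat equation on a bounded domain of $\R^d$ with an arbitrary
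bounded $\theta$-H\"older drift, where H\"older continuity may be measured in the
supremum norm. The noise is a cylindrical fractional Brownian motion of Hurst
index $H$, coloured by $(-\Delta)^{-\delta}$. We prove strong existence, pathwise
uniqueness and Lipschitz dependence on the data when $(1-\theta)(H+\delta)<1$ and
$(1-\theta)H<\frac12$, and we show that uniqueness can fail when
$(1-\theta)(H+\delta)>1$. For Brownian noise, this solves the open problem of
extending the theorem of Cerrai, Da Prato and Flandoli to dimensions $d\geq2$.
For $H<\frac12$ and $d\leq3$, merely measurable drifts are allowed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the equation
\begin{equation}\label{SDE}
\d X+AX\,\d t=B(t,X)\,\d t+A^{-\delta}\,\d W^H\,,\qquad X(0)=x\,.
\end{equation}
Here $A$ is a realisation of the negative Laplacian on a bounded domain
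$\OO\subset\R^d$, and $W^H$ is a cylindrical fractional Brownian motion on
$L^2(\OO)$ with Hurst index $H\in(0,1)$. The drift $B$ is a bounded
$\theta$-H\"older map on a function space $E$, with no further structure.
The main case is that of continuous functions with the supremum norm. There $B$
may depend on point values or on the maximum of $X$, and it need not be defined
on $L^2(\OO)$.

For such drifts, pathwise uniqueness was proved in \cite{CDF} for $d=1$ and
space-time white noise. The case $d\geq2$ is stated as an open problem in
\cite[Sec.~2]{ABGS}, and the introduction of the same paper proposes the
extension of the theory to fractional noise. We answer both questions. In the
first one, we determine the exact threshold for $\theta$ in every dimension.

\subsection{Recent literature}
Regularisation by Brownian noise in finite dimension goes back to Zvonkin
\cite{Zv} and Veretennikov \cite{Ve}. For fractional noise, Catellier and
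Gubinelli \cite{CG} obtained uniqueness under the condition
$\theta>1-\frac1{2H}$; see \cite{Le} for the approach by stochastic sewing and
\cite{HR} for examples of non-uniqueness. For stochastic PDEs with a drift of
Nemytskii type, much rougher nonlinearities can be handled \cite{GP,ABLM}, but
the arguments use that structure.

General drifts on a Hilbert space were studied by Da Prato and Flandoli
\cite{DF} under a summability condition on the components of $B$. Measurable
drifts were treated in \cite{DFPR} for almost every initial datum. Two recent
works remove the summability condition. Addona, Bignamini, Orrieri and Scarpa
\cite{ABOS} give the Kolmogorov equation of the $k$-th mode a zero-order
coefficient proportional to the $k$-th eigenvalue, and they cover drifts in
differential form for $\delta\leq\frac12$. Anzeletti, Butkovsky, Gerencs\'er and
Shaposhnikov \cite{ABGS} use stochastic sewing and reach dimension $7$. Both
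works concern Hilbert spaces and Brownian noise. A drift that is H\"older
continuous in the supremum norm can be put in the setting of \cite{ABOS} by a
Sobolev embedding, but the assumptions made there then force $d=1$.
Infinite-dimensional fractional noise appears in \cite{BBMP}, with Hurst indices
tending to zero and summability conditions on the drift.

\subsection{Discussion on the main results}
We assume $H+\delta>\frac d4$, so that the linear equation has continuous
solutions. Theorems~\ref{th:1} and \ref{th:2} give well-posedness and continuous
dependence under the conditions
\begin{equation}\label{cond}
(1-\theta)(H+\delta)<1\,,\qquad (1-\theta)H<\tfrac12\,.
\end{equation}
The first one compares two amplitudes. In a mode with eigenvalue $\lambda$ the
noise has size $\lambda^{-(H+\delta)}$, while a $\theta$-H\"older drift can
sustain the size $\lambda^{-1/(1-\theta)}$. Theorem~\ref{th:3} shows that even
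uniqueness in law can fail when the second amplitude is the larger one.

The second condition in \eqref{cond} is the finite-dimensional one of \cite{CG}.
It holds automatically if $H\leq\frac12$ and $\theta>0$, and it follows from the
first one if $\delta\geq H$. In these cases our threshold is optimal. We do not
treat the endpoint $(1-\theta)(H+\delta)=1$, and we do not prove that the second
condition is necessary.

\subsection{Main novelties}
To our knowledge, Theorem~\ref{th:1} is the first pathwise uniqueness result for
general drifts in the supremum norm when $d\geq2$. It is also the first for
\eqref{SDE} with $H\neq\frac12$ and no structural condition on $B$. There is no
upper bound on the dimension or on $\delta$. In particular, the drift need not
take values in the Cameron--Martin space of the noise. The proof also covers the
spaces $L^q(\OO)$, $2\leq q<\infty$, and we include them because the question on
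fractional noise in \cite{ABGS} is posed for $q=2$.

\subsection{Applications}
In Section~\ref{sec:ex} we obtain global well-posedness for reaction-diffusion
equations with a polynomial reaction and a H\"older perturbation, which is the
model of \cite{CDF}. With Brownian noise of suitable colour, every $\theta>0$ is
admissible for $d\leq4$, and every $\theta>1-\frac4d$ for $d\geq5$. For
$H<\frac12$ and $d\leq3$ we allow bounded measurable drifts and every initial
datum.

\subsection{Technical strategy}
Our first estimate resembles that of \cite{ABOS}: in their It\^o--Tanaka trick, each mode
has its own corrector, damped at a rate proportional to its eigenvalue.
In our setting there is no Kolmogorov equation, because $X$ is not Markov, and
eigenfunction expansions do not control the supremum norm. Our estimate takes
the following form. The part of the Duhamel integral lying at distance $\sigma$
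from the final time is smoothed by $e^{-\sigma A}$, so it essentially involves
eigenvalues up to $\lambda=\sigma^{-1}$. We rewrite that part by means of the
corrector
\[
U_u=\E\Big[\int_u^{u_1}e^{-\lambda(r-u)}f_r\,\d r\,\Big|\,\cF_u\Big]\,,
\]
where $f$ is the integrand and $u_1$ is the right end of the time window. This
replaces the solution of the Kolmogorov equation with zero-order coefficient
$\lambda$. We estimate its martingale part by comparing the dampings
$\lambda,2\lambda,4\lambda,\dots$, so that no second derivative is needed. This
dyadic comparison of resolvents is in the spirit of \cite{MW}, and the resulting
bound is a form of the stochastic sewing lemma \cite{Le}.

It remains to prove a first-order estimate for the \emph{nonlinear} equation. We
cancel the linear evolution of a perturbation by a deterministic control, and we
absorb the small remainder produced by the drift. Controls with a small remainder
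are used in \cite{HM}, and their iteration recalls \cite{LR}. We pass from bounded
to H\"older test functions by inf-convolution \cite{LL}, as in \cite{ABGS}, but we
do so separately for each frequency band of the perturbation. The two estimates
depend on each other, and we close them by induction on the length of the time
interval.

\subsection{Structure of the paper}
Section~\ref{sec:main} lists the assumptions and the results.
Section~\ref{sec:corr} contains the estimates for Lipschitz drifts, with
constants that do not depend on the Lipschitz norm. The theorems are proved in
Section~\ref{sec:proof} and applied in Section~\ref{sec:ex}.
Appendix~\ref{app} deals with the stochastic convolution.

\section{Assumptions and main results}\label{sec:main}

\subsection{Notation}
We fix $T>0$ and $q\in[2,\infty]$, and we write $\|\cdot\|$ for the norm of
$L^q(\OO)$. We set $\delta_+:=\max\{\delta,0\}$. The symbol $\lesssim$ denotes an
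inequality up to a constant depending only on $\OO,q,T,H,\delta,\theta,M$ and on
the exponents $a,p$ fixed in Section~\ref{sec:corr}.

\subsection{Assumptions}
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\OO$ is the cube $(0,1)^d$ or a smooth bounded domain. The
operator $A$ is either $-\Delta$ with Dirichlet conditions or $I-\Delta$ with
Neumann conditions. If $q<\infty$, then $E=F=L^q(\OO)$. If $q=\infty$, then
$F=C(\overline\OO)$, while $E=C_0(\OO)$ in the Dirichlet case and $E=F$ in the
Neumann case.
\item\label{H2} $H\in(0,1)$, $\delta\in\R$ and $H+\delta>\frac d4$.
\item\label{H3} $\theta\in[0,1)$, and $B:[0,T]\times E\to F$ is Borel with
$\|B(t,x)\|\leq M$. If $\theta>0$, then also
$\|B(t,x)-B(t,y)\|\leq M\|x-y\|^\theta$.
\item\label{H4} The inequalities \eqref{cond} hold.
\end{enumerate}

Let $S_t:=e^{-tA}$. We use the following standard consequences of the Gaussian
heat kernel bounds \cite{Da,Ou}. The semigroup is contractive on every
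$L^\varrho(\OO)$ and strongly continuous on $E$. For $t>0$, the operator $S_t$ is
compact from $L^2(\OO)$ into $E$. For $0<t\leq\max\{1,T\}$, $\gamma\geq0$ and
$2\leq\varrho\leq q$,
\begin{equation}\label{heat}
\|A^\gamma S_tw\|\leq
C_{\gamma,\varrho}\,t^{-\gamma-\frac d2(\frac1\varrho-\frac1q)}\|w\|_{L^\varrho}\,.
\end{equation}
We set $\|w\|_0:=\|w\|$ and $\|w\|_{1/2}:=\|w\|+\|A^{1/2}w\|$. Then \eqref{heat}
gives
\begin{equation}\label{heat2}
\|S_tw\|_{1/2}\lesssim t^{-1/2}\|w\|\,,\qquad
\|w-S_tw\|\lesssim t^{1/2}\|w\|_{1/2}\,.
\end{equation}
For a random function $w$ we write $\|w\|_{m;\gamma}:=(\E\|w\|_\gamma^m)^{1/m}$.

Let $W$ be a two-sided cylindrical Wiener process on $L^2(\OO)$. We use the
Mandelbrot--van Ness representation
\begin{equation}\label{MvN}
W^H_t=c_H\int_{-\infty}^t\big[(t-r)^{H-\frac12}-(-r)_+^{H-\frac12}\big]\,\d W_r\,,
\end{equation}
where the second term in the bracket is zero for $r\geq0$. A \emph{stochastic
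basis} carries $W$ and a filtration $(\cF_t)_{t\geq0}$ such that
$(W_r)_{r\leq t}$ is $\cF_t$-measurable and the increments of $W$ after $t$ are
independent of $\cF_t$. We write $\E_t:=\E[\,\cdot\,|\cF_t]$. By
Appendix~\ref{app}, the process
\[
Z_t:=\int_0^tS_{t-r}A^{-\delta}\,\d W^H_r
\]
is a Gaussian random variable in $C([0,T];E)$. A \emph{forcing} is a bounded,
progressively measurable, $F$-valued process.

\subsection{Main results}
\begin{defn}
A weak solution of \eqref{SDE} is a continuous adapted $E$-valued process $X$ on
a stochastic basis such that, almost surely,
\begin{equation}\label{mild}
X_t=S_tx+\int_0^tS_{t-r}B(r,X_r)\,\d r+Z_t\qquad\forall\,t\in[0,T]\,.
\end{equation}
It is strong if it is adapted to the completed filtration of $(W^H_t)_{t\geq0}$.
Pathwise uniqueness holds if any two weak solutions on the same stochastic basis,
with the same initial datum, are indistinguishable.
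\end{defn}

\begin{theorem}[Existence and pathwise uniqueness]\label{th:1}
Assume \ref{H1}--\ref{H4}. For every $x\in E$, equation \eqref{SDE} has a strong
solution, and pathwise uniqueness holds. If \ref{H3} holds only on bounded subsets
of $E$, with $M$ depending on the subset, then pathwise uniqueness still holds and
a strong solution exists up to the explosion time of $\|X\|$.
\end{theorem}

\begin{theorem}[Continuous dependence]\label{th:2}
Assume \ref{H1}--\ref{H4} and let $m\in[1,\infty)$. Let $X$ be a weak solution
with datum $x$. On the same basis, let $Y$ be a weak solution with datum $y$ and
drift $B(t,Y_t)+k_t$, where $k$ is a forcing. Then
\begin{equation}\label{stab}
\sup_{t\leq T}\|X_t-Y_t\|_{m;0}\leq
C\Big(\|x-y\|+\int_0^T\|k_t\|_{m;0}\,\d t\Big)\,,
\end{equation}
where $C$ depends only on $m,\OO,q,T,H,\delta,\theta,M$.
\end{theorem}

\begin{theorem}[Non-uniqueness]\label{th:3}
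Assume \ref{H1}--\ref{H2} with $\OO=(0,1)^d$, and let $\theta\in(0,1)$ satisfy
$(1-\theta)(H+\delta)>1$. There is a bounded $\theta$-H\"older map $B:E\to E$ for
which \eqref{SDE} has two strong solutions $X^\pm$ starting from $0$, such that
the laws of $X^+_T$ and $X^-_T$ are mutually singular.
\end{theorem}

\section{The damped correctors}\label{sec:corr}
Throughout this section we assume \ref{H1}--\ref{H4}. Since $H<1$, the number
$\kappa:=(1-\theta)(H+\delta_+)$ is smaller than $1$. We can therefore fix $a$,
and then an arbitrarily large $p\geq2$, such that
\begin{equation}\label{exponents}
a_0:=\max\Big\{(1-\theta)H,\ \kappa-\frac12\Big\}<a\,,\qquad
\varepsilon:=\frac12-a-\frac d{2p}>0\,.
\end{equation}

\subsection{The Ornstein--Uhlenbeck process}
For $s\in[0,T]$ let $Z^s:=Z-\E_sZ$, where the conditional expectation is taken in
$C([0,T];E)$. By \eqref{MvN}, $Z^s$ vanishes on $[0,s]$ and is the convolution
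driven by
\[
W^{H,s}_t:=c_H\int_s^t(t-r)^{H-\frac12}\,\d W_r\,,\qquad t\geq s\,.
\]
Thus $Z^s$ is independent of $\cF_s$, and $Z^s-Z^u$ is $\cF_u$-measurable for
$u\geq s$.

Fix a non-negative $\chi\in C_c^\infty(\frac12,1)$ with integral $1$. Given
$s$, $\sigma>0$ with $s+2\sigma\leq T$, and $w\in E$, define the control
\[
k^w_r:=-\sigma^{-1}\chi\Big(\frac{r-s}\sigma\Big)S_{r-s}w\,,\qquad r\geq s\,.
\]
It is linear in $w$ and vanishes after $s+\sigma$. Moreover,
\begin{equation}\label{null}
\int_s^{s+\sigma}S_{s+\sigma-r}k^w_r\,\d r=-S_\sigma w\,,\qquad
\int_s^{s+\sigma}\|k^w_r\|_\nu\,\d r\leq\|w\|_\nu\quad(\nu=0,\tfrac12)\,.
\end{equation}

\begin{lemma}\label{lem:CM}
There is $\ell^w\in L^2(s,s+2\sigma;L^2(\OO))$, linear in $w$, with norm
$\lesssim\sigma^{-H}\|A^{\delta_+}S_{\sigma/4}w\|$ and with the following
property. Replacing $W$ by $W+\int_s^\cdot\ell^w_r\,\d r$ adds
$\int_s^tS_{t-r}k^w_r\,\d r$ to $Z^s_t$ and to $Z_t$, for every
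$t\in[s,s+2\sigma]$.
\end{lemma}
\begin{proof}
Set $\ell^w_r:=C_H\int_s^r(r-u)^{\frac12-H}A^\delta\partial_uk^w_u\,\d u$. By
Fubini's theorem and the Beta integral, $C_H$ can be chosen so that
\[
c_H\int_s^t(t-r)^{H-\frac12}\ell^w_r\,\d r
=\int_s^t(t-u)A^\delta\partial_uk^w_u\,\d u=\int_s^tA^\delta k^w_u\,\d u\,.
\]
The left-hand side is the shift of $W^{H,s}$ and of $W^H$, which gives the stated
property. On the support of $k^w$ we have $u-s\geq\sigma/2$, hence
$\|A^\delta\partial_uk^w_u\|_{L^2}\lesssim
\sigma^{-2}\|A^{\delta_+}S_{\sigma/4}w\|$. Consequently
$\|\ell^w_r\|_{L^2}\lesssim\sigma^{-\frac12-H}\|A^{\delta_+}S_{\sigma/4}w\|$ for
$r\leq s+2\sigma$.
\end{proof}

\subsection{The It\^o--Tanaka estimate}
We shall use that $L^\varrho$ has martingale type $2$ for $2\leq\varrho<\infty$,
see \cite[Sec.~3.5]{HNVW}. Thus, for martingale differences $(d_i)$,
\begin{equation}\label{type2}
\Big\|\sum_id_i\Big\|_{L^p(\Omega;L^\varrho)}\leq
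C_{p,\varrho}\Big(\sum_i\|d_i\|^2_{L^p(\Omega;L^\varrho)}\Big)^{1/2}\,.
\end{equation}

\begin{proposition}\label{prop:IT}
Let $0<t-s\leq1$, and let $D$ be a forcing such that
\[
\|\E_uD_r\|_{p;0}\leq\Gamma(r-u)^{-a}\qquad\text{for } s\leq u<r\leq t\,.
\]
Then, for $\gamma\in\{0,\frac12\}$,
\[
\Big\|\int_s^tS_{t-r}D_r\,\d r\Big\|_{p;\gamma}\lesssim
\Gamma(t-s)^{\frac12+\varepsilon-\gamma}\,.
\]
\end{proposition}
\begin{proof}
Let $\varrho:=q$ if $q<\infty$ and $\varrho:=p$ if $q=\infty$. We write
$|\cdot|$ for the norm of $L^p(\Omega;L^\varrho(\OO))$.

\step1 Let $I=[u_0,u_1]$ have length $1/\lambda$. Let $f$ be a bounded,
progressively measurable, $L^\varrho$-valued process with
$|\E_uf_r|\leq\Gamma(r-u)^{-a}$ for $u<r$ in $I$. We claim that
\begin{equation}\label{window}
\Big|\int_If_r\,\d r\Big|\lesssim\Gamma\lambda^{a-1}\,.
\end{equation}
For $n\geq0$ set $\lambda_n:=2^n\lambda$ and
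\[
V^n_u:=\int_u^{u_1}e^{-\lambda_n(r-u)}f_r\,\d r\,,\qquad U^n_u:=\E_uV^n_u\,,
\]
choosing a progressively measurable version of $U^n$. The hypothesis gives
$|U^n_u|\lesssim\Gamma\lambda_n^{a-1}$. Since $\partial_uV^n=\lambda_nV^n-f$, the
process
\[
M^n_u:=U^n_u-U^n_{u_0}+\int_{u_0}^u(f_r-\lambda_nU^n_r)\,\d r
\]
is a martingale. As $U^0_{u_1}=0$, we obtain the It\^o--Tanaka identity
\[
\int_If_r\,\d r=U^0_{u_0}+\lambda\int_IU^0_r\,\d r+M^0_{u_1}\,.
\]
The first two terms satisfy the bound in \eqref{window}.

To treat the third, note that $f$ cancels in $M^n-M^{n+1}$. The increment of this
martingale over an interval of length $1/\lambda_n$ therefore has norm
$\lesssim\Gamma\lambda_n^{a-1}$. Splitting $I$ into $2^n$ such intervals and
using \eqref{type2}, we get
\[
|M^n_{u_1}-M^{n+1}_{u_1}|\lesssim2^{n/2}\Gamma\lambda_n^{a-1}
=2^{-n(\frac12-a)}\Gamma\lambda^{a-1}\,,
\]
which is summable in $n$. Finally, $f$ is adapted, so
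\[
|M^n_{u_1}|\leq|U^n_{u_0}|+\int_I|f_r-\lambda_nV^n_r|\,\d r\,.
\]
The right-hand side tends to zero, because $\lambda_nV^n$ is the convolution of
$f\mathbf 1_I$ with an approximate identity. This proves \eqref{window}.

\step2 Let $\sigma_j:=2^{-j}(t-s)$ and $I_j:=[t-2\sigma_j,t-\sigma_j]$ for
$j\geq1$. Then
\[
\int_s^tS_{t-r}D_r\,\d r=\sum_{j\geq1}S_{\sigma_j}\int_{I_j}
S_{t-\sigma_j-r}D_r\,\d r\,.
\]
We apply \eqref{window} to the $j$-th integral, with damping
$\lambda=\sigma_j^{-1}$. By \eqref{heat}, the $j$-th term has norm
$\|\cdot\|_{p;\gamma}$ at most a constant times
$\Gamma\sigma_j^{1-a-\gamma-\frac d{2p}}
=\Gamma\sigma_j^{\frac12+\varepsilon-\gamma}$. We conclude by summing over $j$.
\end{proof}

\subsection{Uniform estimates}
In this subsection we also assume that $B$ is Lipschitz continuous in $x$,
uniformly in $t$, with constant $L$. The constants hidden in $\lesssim$ do not
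depend on $L$.

Let $s\in[0,T)$, let $\zeta\in C([s,T];E)$ be $\cF_s$-measurable, and let $k$ be a
forcing. We denote by $X^{s,\zeta}[k]$ the pathwise unique solution of
\begin{equation}\label{gen}
X_t=\zeta_t+\int_s^tS_{t-r}\big(B(r,X_r)+k_r\big)\,\d r+Z^s_t\,,\qquad
t\in[s,T]\,,
\end{equation}
and we omit $[k]$ when $k=0$. Equation \eqref{mild} corresponds to $s=0$ and
$\zeta_t=S_tx+\E_0Z_t$. For $w\in E$ we write $X^{s,\zeta,w}$ for the solution
with $\zeta_t$ replaced by $\zeta_t+S_{t-s}w$.

The following \emph{restart property} replaces the Markov property. Let
$X=X^{s,\zeta}[k]$ and $Y=X^{s,\zeta,w}[k']$, and let $u\geq s$. Splitting the
integral in \eqref{gen} at $u$ and writing $Z^s=(Z^s-Z^u)+Z^u$, we find an
$\cF_u$-measurable path $\zeta'$ such that
\begin{equation}\label{restart}
X=X^{u,\zeta'}[k]\,,\qquad Y=X^{u,\zeta',Y_u-X_u}[k']\qquad\text{on }[u,T]\,.
\end{equation}
Since $Z^u$ is independent of $\cF_u$, any estimate for unforced solutions that is
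uniform over deterministic data can be applied conditionally on $\cF_u$.

For $\tau\in(0,1]$, let $\fM(\tau)$ be the least constant such that
\begin{equation}\label{defM}
\big\|X^{s,\zeta,w}_t-X^{s,\zeta}_t-S_{t-s}w\big\|_{p;\gamma}\leq
\fM(\tau)\,(t-s)^{\nu-\gamma}\|w\|_\nu
\end{equation}
for all $\gamma,\nu\in\{0,\frac12\}$, all $0<t-s\leq\tau$, and all deterministic
$\zeta$ and $w$. By Gronwall's lemma and \eqref{heat2}, the left-hand side is at
most $C_L(t-s)^{1-\gamma}\|w\|$. Hence
\begin{equation}\label{apriori}
\fM(\tau)\leq C_L\tau^{1/2}\,.
\end{equation}
Our goal is a bound on $\fM$ that does not involve $L$. We first extend
\eqref{defM} to forcings.

\begin{lemma}\label{lem:forcing}
Let $m\in[1,p]$, $\nu\in\{0,\frac12\}$ and $0<t-s\leq\tau\leq1$. If $k$ is a
forcing with $\|k_r\|_\nu$ bounded, then
\[
\Big\|X^{s,\zeta}[k]_t-X^{s,\zeta}_t-\int_s^tS_{t-r}k_r\,\d r\Big\|_{m;0}
\leq\fM(\tau)(t-s)^\nu\int_s^t\|k_r\|_{m;\nu}\,\d r\,.
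\]
\end{lemma}
\begin{proof}
Take a uniform partition $(r_i)$ of $[s,t]$ with step $h$, and let
$X^i:=X^{s,\zeta}[k\mathbf 1_{[s,r_i]}]$. The processes $X^i$ and $X^{i-1}$
coincide up to $r_{i-1}$, and they are at distance $O(h)$ on $[r_{i-1},r_i]$. Here
and below in this proof, the constants in $O(\cdot)$ are deterministic and may
depend on $L$ and $k$. By \eqref{heat2},
\[
w_i:=X^i_{r_i}-X^{i-1}_{r_i}=\int_{r_{i-1}}^{r_i}S_{r_i-r}k_r\,\d r+\rho_i\,,
\qquad\|\rho_i\|_\nu=O(h^{2-\nu})\,.
\]
Neither process is forced after $r_i$. Thus \eqref{restart}, \eqref{defM} and the
conditional Jensen inequality give
\[
\|X^i_t-X^{i-1}_t-S_{t-r_i}w_i\|_{m;0}\leq\fM(\tau)(t-s)^\nu\|w_i\|_{m;\nu}\,.
\]
We sum over $i$ and let $h\to0$, noting that
$\sum_i\|\rho_i\|_\nu=O(h^{1-\nu})$.
\end{proof}

The next result is the gradient estimate for the nonlinear equation.

\begin{proposition}\label{prop:grad}
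Let $\tau_0\leq\frac12$ satisfy $\fM(\tau_0)\leq\frac18$. Then, for
$0<t-s\leq2\tau_0$, $\nu\in\{0,\frac12\}$, and deterministic $\zeta$ and $w$,
\begin{equation}\label{grad}
\big\|\E B(t,X^{s,\zeta,w}_t)-\E B(t,X^{s,\zeta}_t)\big\|\lesssim
(t-s)^{\nu-\frac12-a}\|w\|_\nu\,.
\end{equation}
\end{proposition}
\begin{proof}
Let $G_\nu$ be the best constant in \eqref{grad}. It is finite, since $B$ is
Lipschitz continuous and $\nu-\frac12-a<0$. Fix $s$ and $t$, and put
$\sigma:=(t-s)/2$ and $u:=s+\sigma$. The controls below refer to these $s$ and
$\sigma$.

\step1 We show that, for all deterministic $\zeta$ and $v\in E$,
\begin{equation}\label{interp}
\big\|\E B(t,X^{s,\zeta}[k^v]_t)-\E B(t,X^{s,\zeta}_t)\big\|\lesssim
\|v\|^\theta\big(\sigma^{-H}\|A^{\delta_+}S_{\sigma/4}v\|\big)^{1-\theta}\,.
\end{equation}
Denote the two random variables by $\xi':=X^{s,\zeta}[k^v]_t$ and
$\xi:=X^{s,\zeta}_t$. We apply Lemma~\ref{lem:forcing} on $[s,u]$, and then
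\eqref{restart} and \eqref{defM} on $[u,t]$. Together with \eqref{null}, this
gives
\[
\E\|\xi'-\xi\|\leq(9/8)^2\|v\|\,.
\]
On the other hand, by Lemma~\ref{lem:CM}, $\xi'$ is obtained from $\xi$ by a
deterministic shift of $W$. The Cameron--Martin theorem and Pinsker's inequality
show that their laws have total variation distance
\[
\lesssim c:=\sigma^{-H}\|A^{\delta_+}S_{\sigma/4}v\|\,.
\]
This proves \eqref{interp} if $\theta=0$.

If $\theta>0$, let $g:=\langle B(t,\cdot),\varphi\rangle$, with $\varphi$ in the
unit ball of $F^*$. For $\eta>0$ define
\[
g_\eta(x):=\inf_{y\in E}\big\{g(y)+M\eta^{\theta-1}\|x-y\|\big\}\,.
\]
This function is $M\eta^{\theta-1}$-Lipschitz. Moreover
$0\leq g-g_\eta\leq M\eta^\theta$, because
$z^\theta-\eta^{\theta-1}z\leq\eta^\theta$ for $z\geq0$. Therefore
\[
|\E g(\xi')-\E g(\xi)|\lesssim\eta^{\theta-1}\|v\|+\eta^\theta c\,.
\]
For $v\neq0$, the choice $\eta=\|v\|/c$ yields \eqref{interp}.

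\step2 We deduce that, for all deterministic $\zeta$ and $w$,
\begin{equation}\label{ctrl}
\big\|\E B(t,X^{s,\zeta}[k^w]_t)-\E B(t,X^{s,\zeta}_t)\big\|\lesssim
\sigma^{\nu-\frac12-a}\|w\|_\nu\,.
\end{equation}
If $\nu=0$, then \eqref{interp} and \eqref{heat} give the bound
$\sigma^{-\kappa}\|w\|$, and $\kappa<\frac12+a$.

If $\nu=\frac12$, choose $J$ with $\sigma/2<2^{-J}\leq\sigma$, and write
$w=\sum_{j=0}^{J+1}w^j$, where
\[
w^0:=S_1w\,,\qquad w^j:=S_{2^{-j}}(w-S_{2^{-j}}w)\quad(1\leq j\leq J)\,,\qquad
w^{J+1}:=w-S_{2^{-J}}w\,.
\]
By \eqref{heat} and \eqref{heat2},
\[
\|w^j\|\lesssim2^{-j/2}\|w\|_{1/2}\,,\qquad
\|A^{\delta_+}S_{\sigma/4}w^j\|\lesssim2^{j(\delta_+-\frac12)}\|w\|_{1/2}\,.
\]
We have $k^w=\sum_jk^{w^j}$, and a deterministic forcing can be included in
$\zeta$. We may thus add the controls one at a time and apply \eqref{interp} to
each. Since $1\leq2^j\lesssim\sigma^{-1}$, the $j$-th contribution is
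\[
\lesssim\sigma^{-(1-\theta)H}\,2^{j((1-\theta)\delta_+-\frac12)}\|w\|_{1/2}
\lesssim\sigma^{-a_0}\|w\|_{1/2}\,.
\]
There are $J+2\lesssim\log(2/\sigma)$ contributions and $a_0<a$, so \eqref{ctrl}
follows.

\step3 Let $X:=X^{s,\zeta}$, $Y:=X^{s,\zeta,w}$ and
$\tilde Y:=X^{s,\zeta,w}[k^w]$. By \eqref{null} the linear terms cancel at time
$u$, that is,
\[
\tilde Y_u-X_u=\Big(\tilde Y_u-Y_u-\int_s^uS_{u-r}k^w_r\,\d r\Big)
+\big(Y_u-X_u-S_\sigma w\big)\,.
\]
As $\sigma\leq\tau_0$, Lemma~\ref{lem:forcing} and \eqref{defM} give
$\E\|\tilde Y_u-X_u\|\leq\frac14\sigma^\nu\|w\|_\nu$. There is no forcing after
$u$. By \eqref{restart} and the definition of $G_0$,
\[
\big\|\E B(t,\tilde Y_t)-\E B(t,X_t)\big\|\leq
\tfrac14G_0\,\sigma^{\nu-\frac12-a}\|w\|_\nu\,.
\]
We compare $\tilde Y$ with $Y$ by \eqref{ctrl}. Since
$2^{\frac12+a-\nu}\leq2$, we obtain
\[
G_\nu\leq C+\tfrac12G_0\,,\qquad\nu\in\{0,\tfrac12\}\,,
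\]
with $C$ independent of $L$. As $G_0$ is finite, both $G_0$ and $G_{1/2}$ are at
most $2C$.
\end{proof}

\begin{proposition}\label{prop:unif}
There is $\tau_*\in(0,1]$, independent of $L$, such that $\fM(\tau_*)\leq\frac18$.
\end{proposition}
\begin{proof}
\step1 Suppose that $\tau_0\leq\frac12$ and $\fM(\tau_0)\leq\frac18$. We show
that
\begin{equation}\label{boot}
\fM(2\tau_0)\leq C_*(2\tau_0)^\varepsilon\big(1+\fM(2\tau_0)\big)\,,
\end{equation}
with $C_*$ independent of $L$ and $\tau_0$. Let $\tau:=t-s\leq2\tau_0$,
$X:=X^{s,\zeta}$, $Y:=X^{s,\zeta,w}$, and $D_r:=B(r,Y_r)-B(r,X_r)$. The quantity
to be estimated in \eqref{defM} is $\int_s^tS_{t-r}D_r\,\d r$. Put
$K:=(1+\fM(2\tau_0))\|w\|_\nu$.

Let $s<u<r\leq t$. By \eqref{restart} and Proposition~\ref{prop:grad} with
$\nu=\frac12$,
\[
\|\E_uD_r\|\lesssim(r-u)^{-a}\|Y_u-X_u\|_{1/2}\qquad\text{almost surely}\,.
\]
By \eqref{defM} and \eqref{heat2},
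$\|Y_u-X_u\|_{p;1/2}\lesssim K(u-s)^{\nu-\frac12}$.

For $i\geq1$ let $\tau_i:=2^{-i}\tau$ and $J_i:=[s+\tau_i,s+2\tau_i]$.
Proposition~\ref{prop:IT} applies on $J_i$ with
$\Gamma\lesssim K\tau_i^{\nu-\frac12}$, and it gives
\[
\Big\|\int_{J_i}S_{s+2\tau_i-r}D_r\,\d r\Big\|_{p;\gamma}\lesssim
K\tau_i^{\nu+\varepsilon-\gamma}\,.
\]
For $i=1$ we use this bound as it stands. For $i\geq2$ we use it with $\gamma=0$
and then apply $S_{\tau-2\tau_i}$. Since $\tau-2\tau_i\geq\tau/2$, this costs a
factor $\lesssim\tau^{-\gamma}$ in the norm $\|\cdot\|_\gamma$. Summing over $i$,
we find
\[
\Big\|\int_s^tS_{t-r}D_r\,\d r\Big\|_{p;\gamma}\lesssim
K\tau^{\nu+\varepsilon-\gamma}\,,
\]
which is \eqref{boot}.

\step2 Choose $\tau_*\leq1$ with $C_*\tau_*^\varepsilon\leq\frac19$. By
\eqref{apriori}, $\fM$ is finite, and $\fM(2^{-n}\tau_*)\leq\frac18$ for some $n$
depending on $L$. By \eqref{boot}, the bound $\fM(\tau_0)\leq\frac18$ implies
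$\fM(2\tau_0)\leq\frac18$ whenever $2\tau_0\leq\tau_*$. After $n$ iterations we
reach $\tau_*$.
\end{proof}

\begin{proposition}\label{prop:lip}
Theorem~\ref{th:2} holds when $B$ is also Lipschitz continuous in $x$, uniformly
in $t$, with a constant $C$ that does not depend on $L$.
\end{proposition}
\begin{proof}
Take $p\geq m$. Given $u\in[0,T)$, let $\hat Y$ solve the same equation as $Y$
with the forcing switched off at time $u$. We compare $Y$ with $\hat Y$ by
Lemma~\ref{lem:forcing}, and $\hat Y$ with $X$ by \eqref{restart} and
\eqref{defM}. For $0\leq t-u\leq\tau_*$, Proposition~\ref{prop:unif} then gives
\[
\|Y_t-X_t\|_{m;0}\leq\frac98\Big(\|Y_u-X_u\|_{m;0}
+\int_u^t\|k_r\|_{m;0}\,\d r\Big)\,.
\]
We iterate this bound over $\lceil T/\tau_*\rceil$ consecutive intervals.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Approximation of the drift}
We call $(B_n)$ an \emph{approximating sequence} if every $B_n$ satisfies \ref{H3}
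with the same $\theta$ and $M$, and is Lipschitz continuous in $x$, uniformly in
$t$.

\begin{lemma}\label{lem:approx}
Assume \ref{H1}--\ref{H4}.
\begin{enumerate}[label=(\roman*)]
\item For every finite Borel measure $\pi$ on $[0,T]\times E$, there is an
approximating sequence converging to $B$ $\pi$-almost everywhere.
\item Fix $x\in E$. For a forcing $b$ with $\|b_t\|\leq M$, set
$Y^b_t:=S_tx+Z_t+\int_0^tS_{t-r}b_r\,\d r$. There is an approximating sequence
such that
\begin{equation}\label{unifapprox}
\lim_{n\to\infty}\ \sup_b\ \E\int_0^T\|(B_n-B)(t,Y^b_t)\|\,\d t=0\,.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Case $\theta>0$.} There are finite-rank contractions $\Pi_n$ on $E$
converging strongly to the identity. One can take conditional expectations on
finite partitions if $q<\infty$, and interpolation by partitions of unity if
$q=\infty$. Let $\rho_n$ be a smooth probability density on the range of $\Pi_n$,
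supported in the ball of radius $1/n$, and set
\[
B_n(t,y):=\int B(t,\Pi_ny+z)\rho_n(z)\,\d z\,.
\]
This is an approximating sequence, and
\[
\|(B_n-B)(t,y)\|\leq M\big(\|\Pi_ny-y\|+1/n\big)^\theta\,,
\]
which proves (i). The integrals $\int_0^tS_{t-r}b_r\,\d r$ are uniformly bounded
in the norm $\|\cdot\|_{1/2}$. By \eqref{heat2} and the compactness of $S_t$, they
lie in a fixed compact subset of $E$, on which $\Pi_n$ converges uniformly. Now
(ii) follows by dominated convergence.

{\bf Case $\theta=0$.} Since $E$ and $F$ are separable, bounded Lipschitz maps are
dense in $L^1(\pi;F)$. We compose an approximation of $B$ with the radial
retraction onto the ball of radius $M$ and pass to a subsequence. This proves (i).

For (ii) we use the time-shifted Girsanov argument of \cite{MS}. Fix $t\in(0,T]$,
let $\sigma_j:=2^{-j}t$ for $j\geq1$, and set
\[
w_j:=\int_{t-2\sigma_j}^{t-\sigma_j}S_{t-\sigma_j-r}b_r\,\d r\,.
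\]
Then $w_j$ is $\cF_{t-\sigma_j}$-measurable, $\|w_j\|\leq M\sigma_j$, and
$Y^b_t=S_tx+Z_t+\sum_jS_{\sigma_j}w_j$. We apply Lemma~\ref{lem:CM} with
$s=t-\sigma_j$, $\sigma=\sigma_j/2$ and $w=-w_j$. It provides an adapted shift
$\ell_j$, supported in $[t-\sigma_j,t]$, that adds $S_{\sigma_j}w_j$ to $Z_t$. Its
norm is $\lesssim\sigma_j^{1-H-\delta_+}$.

Here $H+\delta_+=\kappa<1$. Hence $\ell:=\sum_j\ell_j$ is adapted, and its norm in
$L^2(0,t;L^2(\OO))$ is bounded by a constant independent of $b$, $t$ and $\omega$.
Moreover, $Y^b_t$ is $S_tx+Z_t$ computed from the shifted process
$W+\int_0^\cdot\ell_r\,\d r$. By Girsanov's theorem and the Cauchy--Schwarz
inequality,
\[
\E g(Y^b_t)\lesssim\big(\E g(S_tx+Z_t)^2\big)^{1/2}
\]
for every Borel function $g\geq0$. It now suffices to apply (i) to the measure
$\pi(\d t,\d y):=\P(S_tx+Z_t\in\d y)\,\d t$.
\end{proof}

\subsection{Continuous dependence}
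\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $(B_n)$ be given by Lemma~\ref{lem:approx}(i) for the measure
\[
\pi(\d t,\d z):=\big(\P(X_t\in\d z)+\P(Y_t\in\d z)\big)\,\d t\,.
\]
Let $X^n$ solve \eqref{mild} with drift $B_n$ and datum $x$. Both $X$ and $Y$
solve the equation with drift $B_n$, with the respective forcings
\[
(B-B_n)(t,X_t)\qquad\text{and}\qquad k_t+(B-B_n)(t,Y_t)\,.
\]
We compare each of them with $X^n$ by Proposition~\ref{prop:lip}, whose constant
does not depend on $n$. As $n\to\infty$, the terms containing $B-B_n$ vanish by
dominated convergence, and \eqref{stab} follows.
\end{proof}

\subsection{Existence and pathwise uniqueness}
\begin{proof}[Proof of Theorem~\ref{th:1}]
\step1 We prove existence under \ref{H3}. Take $(B_n)$ as in
Lemma~\ref{lem:approx}(ii), let $X^n$ be the corresponding solutions, and put
$b^n_t:=B_n(t,X^n_t)$. These processes are adapted to the filtration of $W^H$, and
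$X^n=Y^{b^n}$. By Proposition~\ref{prop:lip} and \eqref{unifapprox},
\[
\sup_{t\leq T}\E\|X^n_t-X^{n'}_t\|\leq
C\,\E\int_0^T\|(B_n-B_{n'})(t,X^{n'}_t)\|\,\d t\longrightarrow0
\qquad\text{as }n,n'\to\infty\,.
\]
For fixed $j$ we write, omitting the time variable,
\[
b^n-b^{n'}=(B_n-B_j)(X^n)+\big(B_j(X^n)-B_j(X^{n'})\big)+(B_j-B_{n'})(X^{n'})\,.
\]
By \eqref{unifapprox}, the first and third terms are small in
$L^1([0,T]\times\Omega;F)$ when $j,n,n'$ are large. The second one tends to zero
for fixed $j$, since $B_j$ is Lipschitz continuous. Thus $b^n$ converges in this
space to a forcing $b$ bounded by $M$, and $X^n$ converges to $X:=Y^b$. The same
decomposition, with $B$ and $X$ in place of $B_{n'}$ and $X^{n'}$, shows that
$b_t=B(t,X_t)$ almost everywhere. Hence $X$ is a strong solution.

\step2 We prove a local form of uniqueness under \ref{H3}. Let $X$ be a weak
solution. Let $Y$ be a continuous adapted process on the same basis which
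satisfies \eqref{mild} up to a stopping time $\rho$. Choose $(B_n)$ as in the
proof of Theorem~\ref{th:2}. Let $Y^n$ solve the equation with datum $x$, drift
$B_n$ and forcing $(B-B_n)(t,Y_t)\mathbf 1_{\{t\leq\rho\}}$. Since $B_n$ is
Lipschitz continuous, $Y^n=Y$ on $[0,\rho]$.

Both $X$ and $Y^n$ solve the equation with drift $B_n$ and with forcings that tend
to zero in $L^1([0,T]\times\Omega;F)$. Proposition~\ref{prop:lip} gives
$\E\|X_t-Y^n_t\|\to0$ for every $t$. By continuity, $X=Y$ on $[0,\rho]$ almost
surely. The choice $\rho=T$ gives pathwise uniqueness.

\step3 Suppose that \ref{H3} holds only on bounded sets. The radial retraction
$P_R$ onto the ball of radius $R$ in $E$ is $2$-Lipschitz, so $B(t,P_R\,\cdot)$
satisfies \ref{H3}. Let $X^R$ be the corresponding strong solution, for
$R>\|x\|$. By {\sc Step 2}, every solution of \eqref{SDE} coincides with $X^R$
until it leaves that ball, and so does $X^{R'}$ for $R'>R$. This proves
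uniqueness, and the processes $X^R$ define a strong solution up to the explosion
time.
\end{proof}

\subsection{Non-uniqueness}
\begin{proof}[Proof of Theorem~\ref{th:3}]
\step1 For $n\geq1$ let $\varphi_n(\xi):=2^{d/2}\prod_{i=1}^d\sin(2^n\pi\xi_i)$,
with cosines in the Neumann case. These are orthonormal, uniformly bounded
eigenfunctions of $A$, with eigenvalues $\Lambda_n\asymp4^n$. We write
$y_n:=\int_\OO y\varphi_n$, so that $|y_n|\lesssim\|y\|$. Let
$\eta_n:=4^{-n/(1-\theta)}$, which satisfies $\Lambda_n\eta_n\asymp\eta_n^\theta$.
Fix a non-decreasing Lipschitz function $\psi$, equal to $0$ on $(-\infty,1]$ and
to $1$ on $[2,\infty)$, and define
\[
B(y):=8\sum_{n\geq1}\Lambda_n\eta_n\,
\psi\Big(\frac{y_{n+1}}{\eta_{n+1}}\Big)\varphi_n\,.
\]
The series converges uniformly in $E$. Since $(\eta_n)$ is geometric,
\[
\|B(y)-B(y')\|\leq C\sum_n\eta_n^\theta
\min\Big\{1,\frac{\|y-y'\|}{\eta_n}\Big\}\leq C\|y-y'\|^\theta\,.
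\]

Let $z_n(t):=\int_\OO Z_t\varphi_n$, and choose $H'\in(0,H)$ with
$(1-\theta)(H'+\delta)>1$. Formula \eqref{ibp} and the $H'$-H\"older continuity of
fractional Brownian motion give
$\E\sup_{t\leq T}|z_n(t)|\leq C\Lambda_n^{-H'-\delta}$. Hence
$\sum_n\eta_n^{-1}\E\sup_t|z_n(t)|<\infty$, and almost surely there is $n_0$ such
that
\begin{equation}\label{small}
\sup_{t\leq T}|z_n(t)|\leq\eta_n\qquad\forall\,n\geq n_0\,.
\end{equation}

\step2 For a sequence $b=(b_n)$ of $[0,1]$-valued processes, set
\[
x_n[b](t):=z_n(t)+8\Lambda_n\eta_n\int_0^te^{-\Lambda_n(t-r)}b_n(r)\,\d r\,,
\qquad(\Phi b)_n:=\psi\Big(\frac{x_{n+1}[b]}{\eta_{n+1}}\Big)\,.
\]
The map $\Phi$ is order preserving and continuous under pointwise convergence.
The monotone limits $b^-:=\lim_j\Phi^j(0)$ and $b^+:=\lim_j\Phi^j(1)$ are
therefore fixed points, and they are adapted to the filtration of $W^H$. Thus
\[
X^\pm:=Z+\sum_n\big(x_n[b^\pm]-z_n\big)\varphi_n
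\]
are strong solutions starting from $0$.

\step3 By \eqref{small} and induction on $j$, we have $(\Phi^j0)_n=0$ for all
$n\geq n_0$. Hence $x_n[b^-](T)\leq\eta_n$ for all large $n$.

Now let $t_n:=\sum_{i>n}\Lambda_i^{-1}$. If $n\geq n_0$ and $b_{n+1}=1$ on
$[t_{n+1},T]$, then for $t\in[t_n,T]$
\[
x_{n+1}[b](t)\geq-\eta_{n+1}+8(1-e^{-1})\eta_{n+1}\geq2\eta_{n+1}\,.
\]
By induction on $j$, $(\Phi^j1)_n=1$ on $[t_n,T]$ for all $n\geq n_0$. The same
holds for $b^+$, so $x_n[b^+](T)\geq2\eta_n$ for all large $n$. The Borel set
$\{y\in E:\ y_n\geq2\eta_n\text{ for all large }n\}$ thus has probability one
under the law of $X^+_T$, and zero under the law of $X^-_T$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Reaction-diffusion equations with H\"older perturbations}
Let $q=\infty$ and $\theta>0$, and assume \ref{H1}, \ref{H2} and \ref{H4}.
Consider
\begin{equation}\label{RD}
\d X+AX\,\d t=f(X)\,\d t+B_0(t,X)\,\d t+A^{-\delta}\,\d W^H\,,
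\end{equation}
where $f$ is a polynomial of odd degree $l$ with negative leading coefficient, and
$B_0$ satisfies \ref{H3}. For $g\in C^\theta_b(\R)$, $h\in C(\overline\OO)$ and
$\xi_0\in\OO$, admissible choices include
\[
B_0(y)=g\big(y(\xi_0)\big)h\qquad\text{and}\qquad
B_0(y)=g\big(\max\nolimits_{\overline\OO}y\big)h\,.
\]

Theorem~\ref{th:1} gives a pathwise unique strong solution up to the explosion
time. We check that this solution is global. We have
$f(v+z)\operatorname{sgn}v\leq C(1+|z|^l)$ for all $v,z\in\R$. The process
$v:=X-Z$ solves $\partial_tv+Av=f(v+Z)+B_0(t,X)$, so the maximum principle yields
\[
\|v_t\|\leq\|x\|+t\Big(M+C+C\sup_{r\leq T}\|Z_r\|^l\Big)\,.
\]
Thus \eqref{RD} is globally well posed for every $x\in E$.

\subsection{Range of the parameters}
Choosing $\delta$ slightly larger than $\frac d4-H$, we see that some colour of
the noise restores uniqueness as soon as
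\[
\theta>\max\Big\{0,\ 1-\frac4d,\ 1-\frac1{2H}\Big\}\,.
\]
If $0<\theta<1-\frac4d$, Theorem~\ref{th:3} provides a counterexample on the cube
for every colour allowed by \ref{H2}. Table~\ref{tab} lists the lower bounds on
$\theta$ for Brownian noise.

\begin{table}[h]
\caption{Lower bounds on $\theta$ for $H=\frac12$}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|c|c|c|c|c|}
\hline
Dimension $d$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $\geq8$\\ \hline\hline
\cite{CDF}, supremum norm & $0$ & -- & -- & -- & -- & -- & -- & --\\ \hline
\cite{ABGS}, $L^2$ norm & $0$ & $0$ & $\frac13$ & $\frac12$ & $\frac12$ &
$\frac1{\sqrt2}$ & $\frac{\sqrt3}2$ & --\\ \hline
Theorem~\ref{th:1}, supremum norm & $0$ & $0$ & $0$ & $0$ & $\frac15$ &
$\frac13$ & $\frac37$ & $1-\frac4d$\\ \hline
\end{tabular}
\end{table}

\subsection{Discontinuous drifts}
If $d\leq3$, $H<\frac12$ and $\frac d4<H+\delta<1$, then \ref{H4} holds with
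$\theta=0$. Equation \eqref{SDE} is then strongly well posed for every bounded
Borel drift and every initial datum, with the Lipschitz estimate \eqref{stab}. An
example is the on-off feedback $B(y)=\mathbf 1_{\{y(\xi_0)<0\}}h$. In dimension
one this includes noise that is white in space, with $\frac14<H<\frac12$.

\appendix
\section{Continuity of the stochastic convolution}\label{app}
Let $(e_k)$ be an orthonormal basis of eigenfunctions of $A$, with eigenvalues
$(\lambda_k)$. Let $\beta_k$ be the corresponding components of $W^H$, which are
independent fractional Brownian motions. Then
$Z_t=\sum_k\lambda_k^{-\delta}y_k(t)e_k$, where integration by parts gives
\begin{equation}\label{ibp}
y_k(t)=e^{-\lambda_kt}\beta_k(t)
+\lambda_k\int_0^te^{-\lambda_k(t-r)}\big(\beta_k(t)-\beta_k(r)\big)\,\d r\,.
\end{equation}
It follows that $\|y_k(t)\|_{L^2(\Omega)}\lesssim\lambda_k^{-H}$. Since
$\d y_k=-\lambda_ky_k\,\d t+\d\beta_k$, we also have
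\[
\|y_k(t)-y_k(s)\|_{L^2(\Omega)}\lesssim\min\{|t-s|,\lambda_k^{-1}\}^H\,.
\]
Choose $\eta\in(0,H)$ such that $b:=2(H+\delta)-4\eta>\frac d2$. For every
$\xi\in\OO$,
\[
\E\big|A^\eta(Z_t-Z_s)(\xi)\big|^2\lesssim
|t-s|^{2\eta}\sum_k\lambda_k^{-b}e_k(\xi)^2\,.
\]
The last sum equals $\Gamma(b)^{-1}\int_0^\infty r^{b-1}p_r(\xi,\xi)\,\d r$, where
$p_r$ is the heat kernel. It is bounded uniformly in $\xi$, because
$p_r(\xi,\xi)\leq Cr^{-d/2}$ and $p_r$ decays exponentially for large $r$. By
Gaussianity and Kolmogorov's criterion, $A^\eta Z$ has continuous paths in
$L^\varrho(\OO)$ for every finite $\varrho$. For large $\varrho$, estimate
\eqref{heat} shows that
$A^{-\eta}=\Gamma(\eta)^{-1}\int_0^\infty r^{\eta-1}S_r\,\d r$ is bounded from
$L^\varrho(\OO)$ into $E$. Hence $Z$ is a Gaussian random variable in
$C([0,T];E)$.

\end{document}
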